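\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$\mathrm{(\alph*)}$,leftmargin=8mm,itemsep=1.2mm}

\def\bbC{\mathbb{C}}\def\bbN{\mathbb{N}}\def\bbQ{\mathbb{Q}}
\def\bbR{\mathbb{R}}\def\bbZ{\mathbb{Z}}
\def\frakM{\mathfrak{M}}\def\frakg{\mathfrak{g}}
\def\frakm{\mathfrak{m}}\def\fraks{\mathfrak{s}}
\def\gl{\mathfrak{gl}}\def\sl{\mathfrak{sl}}
\def\calA{\mathcal{A}}\def\calV{\mathcal{V}}
\def\ad{\operatorname{ad}}\def\End{\operatorname{End}}
\def\supp{\operatorname{supp}}\def\Lie{\operatorname{Lie}}
\def\Res{\operatorname{Res}}\def\Stab{\operatorname{Stab}}

\title[Quantum monodromy and Yangians]
{Monodromy of the quantum differential equation of quiver varieties}
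\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\frakM(v,w)$ be a Nakajima variety of an arbitrary quiver. We prove that its
quantum differential equation has irreducible monodromy for generic equivariant
parameters, provided the framing exceeds a constant depending only on the quiver and
the weight is far enough from the walls. If moreover $v$ is a root, the differential
Galois group is the full general linear group.
\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{Introduction}

Let $Q$ be a finite quiver with vertex set $I$. Nakajima attached to each pair
$v,w\in\bbN I$ a smooth symplectic variety $\frakM(v,w)$ with a large torus action
\cite{N98}. Maulik and Okounkov constructed a Yangian acting on the equivariant
cohomology of these varieties, and used it to compute the quantum multiplication by
divisors \cite{MO19}. Their formula says that the quantum differential equation on the
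cohomology $H$ of $\frakM(v,w)$ is the flat connection
\begin{equation}\label{QDE}
\nabla=d-\eta\Big(\sum_{i\in I}c_i\,d\log z_i
-\hbar\sum_{0<\alpha\leqslant v}C_\alpha\,d\log(1-z^\alpha)\Big).
\end{equation}
Here $c_i$ is the first Chern class of a tautological bundle, $C_\alpha$ is the Casimir
operator of a root space of the Maulik-Okounkov Lie algebra $\frakg$, and $\eta$ is the
inverse of the loop rotation parameter.

\medskip

Schiffmann and Vasserot \cite{SV23} identified one half of the Yangian with the
preprojective cohomological Hall algebra. They deduced that the root multiplicities of
$\frakg$ are given by Kac polynomials, a fact proved also by Botta and Davison
\cite{BD}. One thus knows the algebra in which the coefficients of \eqref{QDE} live. The
next question is how much of this algebra the equation sees: is its monodromy
irreducible, and what is its differential Galois group?

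The answer is not formal. The equation involves only the first Chern classes, and only
one operator for each root. For the Casimir connection of a simple Lie algebra, of which
\eqref{QDE} is a trigonometric analogue \cite{TL}, Millson and Toledano Laredo proved
generic irreducibility in several cases and showed that it fails in others \cite{MTL}.
The equation of the Hilbert scheme of the plane was studied by Okounkov and
Pandharipande \cite{OP}. We know of no earlier result on irreducibility for general
quivers.

\medskip

To state our theorem, let $(-,-)$ be the symmetrized Euler form of $Q$. Call a vertex
\emph{real} if it carries no loop. Set
$$\mu_i(v,w)=w_i-(\delta_i,v),\qquad
D=\max_i\sum_{j\neq i}|(\delta_i,\delta_j)|,\qquad N=2(D+5)^2.$$
If $Q$ is connected of finite or affine type, let $\theta$ be its highest root or its
minimal positive imaginary root. We say that $(v,w)$ is \emph{deep} if $v\neq0$, if
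$w_{\min}=\min_iw_i$ is at least $N$, and if one of the following holds:
\begin{itemize}[leftmargin=12mm,itemsep=1.2mm]
\item[(D1)] $\mu_i(v,w)\geqslant N+N|v|/w_{\min}$ for each real vertex $i$,
\item[(D2)] $Q$ is connected of finite or affine type, and
$\mu_i(v,w)\geqslant N|\theta|$ for each real vertex $i$.
\end{itemize}

\begin{theorem}[prop.~\ref{prop:red}, thm~\ref{thm:irr}, \ref{thm:gl}]\label{thm:main}
Let $Q$ be any quiver and let $(v,w)$ be deep.
\begin{enumerate}
\item The monodromy of \eqref{QDE} is irreducible for all values of $\eta$ and of the
equivariant parameters outside a proper analytic subset.
\item Assume in addition that $v$ is a root of $Q$, or that $v$ has connected support and
$w_i>2v_i$ for all $i$. Then the monodromy is Zariski dense in $GL(H)$ outside a
countable union of proper analytic subsets.
\end{enumerate}
\end{theorem}

A fixed framing can serve for infinitely many $v$. If each vertex carries a loop, the
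only condition is $w_{\min}\geqslant N$. If $Q$ is affine and
$w_{\min}\geqslant N|\theta|$, both parts apply to $v=n\theta$ for every charge
$n\geqslant1$. For any $Q$, if $w_{\min}\geqslant N$, both parts apply to all
$v\neq0$ with connected support in the cone $-(\delta_i,v)\geqslant N|v|/w_{\min}$,
$i\in I$. These cones exhaust the interior of the fundamental imaginary cone as $w$
grows.

Since $\nabla$ has regular singularities, its differential Galois group is the Zariski
closure of its monodromy. We deduce the following.

\begin{corollary}
In the situation of Theorem~$\ref{thm:main}$\,$\mathrm{(b)}$, the differential Galois
group of \eqref{QDE} is $GL(H)$. In particular the entries of a fundamental solution are
algebraically independent over the field $\bbC(z_i\,;\,i\in I)$.
\end{corollary}

The proof has three steps. First, we let $\eta$ go to zero and the framing parameters go
to infinity. This reduces the theorem to a statement on a tensor product of fundamental
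modules. The passage from residues to generic monodromy follows \cite{MTL} and
\cite{Ma}, and the degeneration in the framing parameters is borrowed from \cite{MO19}.
Second, we use a bounded number of tensor factors to store simple roots. An invariant
subspace of one weight space then yields a compatible family of subspaces in a small box
of weight spaces. The key point is that the Serre relations propagate such a family all
the way to the vacuum, see Proposition~\ref{prop:ext}. This is why the bound on $w$ does
not depend on $v$. Third, we identify the Lie algebra by exhibiting elements of extreme
weight.

\medskip

Our answer is partial. We say nothing about small framings, such as the framing of the
Hilbert scheme, nor about weights close to a wall. The constant $N$ is far from optimal.
Some assumption is needed in Part (b), because $\nabla$ is a tensor product when the
support of $v$ is disconnected.

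\subsection{Notation}
We work over $\bbC$. Let $(\delta_i)$ be the standard basis of $\bbZ I$, and set
$|v|=\sum_iv_i$ and $v\cdot w=\sum_iv_iw_i$. The integer $(\delta_i,\delta_j)$ is
$2\delta_{i,j}$ minus the number of arrows $i\to j$ in the double of $Q$. The set
$\bbN I$ is ordered coordinatewise. A property holds for \emph{very general} parameters
if it holds outside a countable union of proper analytic subsets. We abbreviate
$$K=D+5,\qquad\text{so that}\quad N=2K^2.$$

\section{Quiver varieties and Yangians}

This section is mostly a reminder from \cite{MO19} and \cite{SV23}.

\subsection{The Maulik-Okounkov Lie algebra}
Let $T=(\bbC^\times)^{Q_1}\times\bbC^\times$ be the torus rescaling the arrows, let
$\hbar$ be the weight of the symplectic form, and let $T_w$ be a maximal torus of the
framing group. The $T\times T_w$-equivariant cohomology of $\frakM(v,w)$ is free of
finite rank over that of a point. Let $F_{v,w}$ be its specialization at
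$(t,a)\in\Lie T\times\Lie T_w$, and set $F_w=\bigoplus_vF_{v,w}$. Let $c_i$ be the
multiplication by $c_1(\calV_i)$.

When $w=\delta_i$, the torus $T_w$ acts trivially on the variety and we take $a=0$. The
spaces $F_{0,\delta_i}$ and $F_{\delta_i,\delta_i}$ are lines. If
$F_{v,\delta_i}\neq0$ and $v\neq0$, then $v_i\geqslant1$.

The Lie algebra $\frakg$ acts on $F_w$. For a positive root $\alpha$, let
$(x^+_{\alpha,k})$ and $(x^-_{\alpha,k})$ be dual bases of the two root spaces, with
$x^\pm_{\alpha,k}F_{v,w}\subset F_{v\mp\alpha,w}$. The root spaces of $\pm\delta_i$ are
lines, and we write $e_i=x^+_{\delta_i}$, $f_i=x^-_{\delta_i}$. Set
$$e_{i,n}=(-\ad c_i)^n(e_i),\qquad f_{i,n}=(\ad c_i)^n(f_i).$$

\begin{proposition}\label{prop:recall}
Let $t$ be very general.
\begin{enumerate}
\item The roots of $\frakg$ are the roots of $Q$. We have
$[x^+_{\alpha,k},x^-_{\alpha,l}]=\delta_{k,l}h_\alpha$, where $h_\alpha$ acts on
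$F_{v,w}$ by the scalar $\alpha\cdot w-(\alpha,v)$.
\item If $i\neq j$ then $c_i$ commutes with $e_j$ and $f_j$.
\item The space $F_{\delta_i}$ is spanned by the monomials in the $f_{j,n}$'s applied to
the vacuum line $F_{0,\delta_i}$.
\item Each $F_{v,\delta_i}$ has a nondegenerate symmetric bilinear form. The $c_j$'s are
self-adjoint, and the adjoint of $f_j$ on each weight space is a nonzero multiple of
$e_j$.
\item If $i$ is real then $(\ad e_i)^3(c_i)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim of (a) follows from Okounkov's conjecture \cite[cor.~1.2]{SV23},
\cite{BD} and Kac's theorem \cite{K83}. The second one is in \cite[\S5.3]{MO19}. By
\cite[\S4.1]{SV23}, the operator $f_i$ is, up to a nonzero scalar, the convolution with
the Hecke correspondence, and $f_{i,n}$ is obtained by inserting the $n$th power of the
Chern class of its line bundle. Part (d) is the duality in \cite[\S3.2.4]{SV23}, the
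form being the localized intersection pairing. Part (b) follows. After localization,
the Hall algebra acts cyclically on $F_{\delta_i}$ by \cite[prop.~5.19]{SV18}, and it is
generated in the weights $\delta_j$ by \cite{Ne}. This gives (c).

If $i$ is real, the shuffle formula gives $1*1=2$ and $z*1-1*z=\pm2\hbar$ in weight
$2\delta_i$. Hence $[f_{i,1},f_i]=\pm\hbar f_i^2$. By (d) the commutator
$[e_i,[e_i,c_i]]$ is a multiple of $e_i^2$, which proves (e).
\end{proof}

From now on $t$ is very general. We abbreviate $h_i=h_{\delta_i}$. By (c) and (d),
\begin{equation}\label{cocyclic}
\text{a vector of $F_{\delta_i}$ killed by all the $e_{j,n}$'s lies in the vacuum line.}
\end{equation}

\subsection{Tensor products}\label{sec:sites}
A set of \emph{sites} is a finite set $S$ with a map $s\mapsto i(s)\in I$, the
\emph{type}. Set
$$w_S=\sum_{s\in S}\delta_{i(s)},\qquad
F_S=\bigotimes_{s\in S}F_{\delta_{i(s)}}=\bigoplus_vF_{S,v}.$$
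The space $F_{S,v}$ is the direct sum of the \emph{sectors}
$\bigotimes_sF_{v^s,\delta_{i(s)}}$ with $\sum_sv^s=v$. In a given sector, the site $s$
is \emph{empty} if $v^s=0$ and \emph{singly occupied} if $v^s=\delta_{i(s)}$.

An upper index $s$ means that an operator acts on the factor $s$. Let $n_i^s$ be the
operator which acts on each sector by the integer $v^s_i$. Set
$$e_i^S=\sum_se_i^s,\qquad f_i^S=\sum_sf_i^s,\qquad\bar c_i=\sum_sc_i^s,\qquad
T_i^{st}=f_i^se_i^t\quad(s\neq t).$$
The commutator $[e_i^S,f_i^S]$ acts on $F_{S,v}$ by $\mu_i(v,w_S)$.

\begin{lemma}\label{lem:rank1}\hfill
\begin{enumerate}
\item Let $i$ be real. If $\mu_i(v,w_S)\geqslant n\geqslant1$, then
$(e_i^S)^n(f_i^S)^n$ is invertible on $F_{S,v}$. If $\mu_i(v,w_S)<0$, then
$F_{S,v}=f_i^SF_{S,v-\delta_i}$.
\item Let $i$ be real. Then $(\ad e_i^S)^{D+3}$ kills $e_j^s$, $f_j^s$ and $\bar c_j$ for
all $j$ and $s$.
\item Let $i$ carry a loop and let $s$ have type $i$. Then $e_i^sf_i^s$ is invertible on
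each $F_{S,v}$.
\item If $w_S$ has full support and $\mu_i(v,w_S)\geqslant0$ for all real $i$, then
$F_{S,v}\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i$ is real, the operators $e_i^S$, $f_i^S$ generate an integrable action of $\sl_2$,
whence (a). Part (b) follows from Proposition~\ref{prop:recall}, because neither
$\delta_j-\delta_i$ nor $\delta_j+(1-(\delta_i,\delta_j))\delta_i$ is a root if
$j\neq i$.

If $i$ carries a loop, then $h_i$ acts on $F_{v,\delta_i}$ by a positive integer. We have
$e_if_i=f_ie_i+h_i$, and the nonzero eigenvalues of $f_ie_i$ on $F_{v,\delta_i}$ are
eigenvalues of $e_if_i$ on $F_{v-\delta_i,\delta_i}$. By induction all eigenvalues of
$e_if_i$ are positive, proving (c).

For (d), let $v'\leqslant v$ be maximal with $F_{S,v'}\neq0$, and assume that
$\gamma=v-v'$ is nonzero. By (a) and (c), each $i\in\supp\gamma$ is real with
$\mu_i(v',w_S)\leqslant0$. Since $\mu_i(v',w_S)=\mu_i(v,w_S)+(\delta_i,\gamma)$, we get
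$(\delta_i,\gamma)\leqslant0$ for $i\in\supp\gamma$, hence for all $i$. Then
$\sum_i\gamma_i\mu_i(v',w_S)=\gamma\cdot w_S-(\gamma,v')>0$, a contradiction.
\end{proof}

\section{The quantum differential equation}

\subsection{The connection}
Fix $v\neq0$ and $w$. By \cite[thm~10.2.1]{MO19}, after changing the signs of some of
the variables $z_i$, the quantum multiplication by $c_1(\calV_i)$ on $F_{v,w}$ is
$$c_i+\hbar\sum_{0<\alpha\leqslant v}\alpha_i\,\frac{z^\alpha}{1-z^\alpha}\,C_\alpha .$$
The sum runs over the roots. Up to a sign and an additive scalar, which play no role
below, we have $C_\alpha=\sum_kx^-_{\alpha,k}x^+_{\alpha,k}$. This defines the connection
\eqref{QDE} on the complement of the hypersurfaces $z^\alpha=1$ in $(\bbC^\times)^I$.

Let $S$ be a set of sites with $w_S=w$, so that $a=(a_s)_{s\in S}$. Let $C_\alpha^S$ be
the operator on $F_{S,v}$ given by the same formula as $C_\alpha$, for the tensor product
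action of $\frakg$. We define
\begin{itemize}[leftmargin=5mm,itemsep=1mm]
\item[-] $\frakm\subset\gl(F_{S,v})$, the Lie algebra generated by the $n_i^s$, the
$\bar c_i$ and the $C_\alpha^S$,
\item[-] $\calA\subset\End(F_{S,v})$, the algebra generated by the $n_i^s$, the
$\bar c_i$ and the $T_i^{st}$.
\end{itemize}
The Lie algebra $\frakm$ contains the scalars, because $\sum_{i,s}n_i^s=|v|$. It is
graded by the weights of the $\ad n_i^s$. Taking the homogeneous components of
$C_\alpha^S$, we get
\begin{equation}\label{Rst}
R_\alpha^{st}=\sum_k(x^-_{\alpha,k})^s(x^+_{\alpha,k})^t\in\frakm,\qquad s\neq t.
\end{equation}
In particular $\frakm$ contains the generators of $\calA$.

\subsection{From the monodromy to the Lie algebra}

\begin{lemma}\label{lem:log}
Let $L$ be a holomorphic matrix valued function on a disc, with $L(0)=0$. For $\eta$
outside a countable set, the Lie algebra of the Zariski closure of the group generated by
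$\exp L(\eta)$ contains $L(\eta)$. It contains also $\varphi(L(\eta)_{ss})$ for each
$\bbQ$-linear map $\varphi:\bbC\to\bbC$, where $\varphi$ is applied to the eigenvalues
of the semisimple part.
\end{lemma}

\begin{proof}
Let $\lambda_j$ be the eigenvalues of $L(\eta)$. The Zariski closure is the product of
$\exp(\bbC L(\eta)_{nil})$ and of the diagonalizable group cut out by the characters
$(m_j)$ with $\sum_jm_j\lambda_j\in2\pi\sqrt{-1}\,\bbZ$. So it is enough that each such
sum be zero. Fix integers $m_j$ and $m\neq0$. The product of the numbers
$\sum_jm_j\lambda_{\sigma(j)}-2\pi\sqrt{-1}\,m$ over all permutations $\sigma$ is
holomorphic in $\eta$ and nonzero at $0$. Hence it has countably many zeros.
\end{proof}

\begin{proposition}\label{prop:red}\hfill
\begin{enumerate}
\item If $\frakm$ acts irreducibly on $F_{S,v}$, then the monodromy of $\nabla$ is
irreducible for $(t,a,\eta)$ outside a proper analytic subset.
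\item If $\frakm=\gl(F_{S,v})$, then the monodromy of $\nabla$ is Zariski dense for very
general $(t,a,\eta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The monodromy matrices are entire functions of $(t,a,\eta)$. Irreducibility means that
finitely many of them span the matrix algebra. Zariski density means that, for each $d$,
finitely many of them lie on no hypersurface of degree $d$. Both are expressed by the
nonvanishing of minors. So it is enough to find one good value of $(t,a,\eta)$.

The fixed locus of $T_w$ has cohomology $F_{S,v}$. The stable envelope
$\Stab:F_{S,v}\to F_{v,w}$ intertwines the actions of $\frakg$, see \cite[\S5.3]{MO19}.
Let $\Res$ be the restriction to the fixed locus. The diagonal part of $\Res\circ\Stab$
is the multiplication by a class $\varepsilon$, which is the Euler class of the
repelling bundle up to a sign. Set $\Psi=\varepsilon^{-1}\Res$. Let $a=\tau b$, where the
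coordinates of $b$ are linearly independent over $\bbQ$. By the degree axiom for stable
envelopes, $\Psi\circ\Stab$ tends to the identity as $\tau\to\infty$. Hence $\Psi$ is
invertible for large $\tau$, and
$$\Psi\,c_i\,\Psi^{-1}=\bar c_i+\sum_sa_sn_i^s,\qquad
\lim_{\tau\to\infty}\Psi\,C_\alpha\,\Psi^{-1}=C_\alpha^S.$$
For a finite family of matrices, generating the full matrix algebra is an open condition,
and so is generating the full Lie algebra. Fix $\tau$ so large that the family
$n_i^s$, $\bar c_i$, $\Psi C_\alpha\Psi^{-1}$ has the first property in case (a) and the
second one in case (b). We may assume that the $a_s$ are linearly independent over $\bbQ$
modulo the $\bbQ$-span of the coordinates of $t$. We identify $F_{v,w}$ with $F_{S,v}$
through $\Psi$.

Let $G_\eta$ be the Zariski closure of the monodromy at a base point $z^0$ near the
origin. For small $\eta$ the connection is nonresonant at the origin. It has a
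fundamental solution $\Phi(z,\eta)\prod_iz_i^{\eta c_i}$ with $\Phi$ holomorphic and
$\Phi(z,0)=1$. Up to the conjugation by $\Phi(z^0,\eta)$, the monodromy around $z_i=0$ is
$\exp(2\pi\sqrt{-1}\,\eta c_i)$. By localization, the eigenvalues of $\bar c_i$ are
integral combinations of the coordinates of $t$. Apply Lemma~\ref{lem:log} with a map
$\varphi$ which extracts the coefficient of $a_s$. For $\eta$ outside a countable set, we
find that $\Lie G_\eta$ contains the conjugates of $n_i^s$ and $c_i$ by
$\Phi(z^0,\eta)$, hence also that of $\bar c_i$.

The forms $d\log z_i$ and $d\log(1-z^\alpha)$ have linearly independent classes in the
first cohomology group. So for each $\alpha$ there is a loop on which only
$d\log(1-z^\alpha)$ has a nonzero period. The logarithm of its monodromy is
$\kappa\eta C_\alpha+O(\eta^2)$ with $\kappa\neq0$, and Lemma~\ref{lem:log} applies
again.

Thus $\Lie G_\eta$ contains elements $n_i^s+O(\eta)$, $\bar c_i+O(\eta)$ and
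$C_\alpha+O(\eta)$, for all small $\eta$ outside a countable set. We conclude by
openness.
\end{proof}

\section{From one weight space to the whole module}

\subsection{Propagation of invariant subspaces}
Fix $v\in\bbN I$ and a set of sites $B$. For $\beta\in\bbN I$ we abbreviate
$$V(\beta)=F_{B,v-\beta},\qquad\nu_i(\beta)=\mu_i(v-\beta,w_B).$$
The operator $e_j^s$ increases $\beta$ by $\delta_j$, and $f_j^s$ decreases it. Let
$\Omega\subset\bbN I$ be a lower set. A \emph{stable family} on $\Omega$ is a collection
of subspaces $U_\beta\subset V(\beta)$, $\beta\in\Omega$, such that
\begin{equation}\label{stable}
\bar c_jU_\beta\subset U_\beta,\qquad f_j^sU_\beta\subset U_{\beta-\delta_j},\qquad
e_j^sU_{\beta-\delta_j}\subset U_\beta
\end{equation}
for all $\beta\in\Omega$, $j\in I$ and $s\in B$. The last two conditions are imposed only
if $\beta_j\geqslant1$. Let $\Omega_0$ be the box of all $\beta$ such that $\beta_i<K$
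for each $i$.

\begin{proposition}\label{prop:ext}
Assume that $B$ has at least $K$ sites of each type, and that
$\mu_i(v,w_B)\geqslant(D+1)K$ for each real $i$. Then any stable family on $\Omega_0$
extends to $\bbN I$. In particular $U_0$ is $0$ or $V(0)$.
\end{proposition}

We first find a direction in which to extend.

\begin{lemma}\label{lem:direction}
Under these assumptions, let $\beta\leqslant v$ lie outside $\Omega_0$. There is a vertex
$i$ with $\beta_i\geqslant K$ which carries a loop or satisfies
$\nu_i(\beta)\geqslant K$.
\end{lemma}

\begin{proof}
Let $J=\{j\,;\,\beta_j\geqslant K\}$ and $\gamma=\sum_{j\in J}\beta_j\delta_j$. We may
assume that all vertices in $J$ are real. Suppose that $(\delta_i,\gamma)>0$ for some
$i$. Then $i\in J$, and
$$\nu_i(\beta)=\mu_i(v,w_B)+(\delta_i,\gamma)+(\delta_i,\beta-\gamma)
\geqslant(D+1)K-DK=K.$$
Otherwise we have $(\gamma,v-\beta)\leqslant0$. Hence
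$\sum_i\gamma_i\nu_i(\beta)\geqslant\gamma\cdot w_B\geqslant K|\gamma|$, and
$\nu_i(\beta)\geqslant K$ for some $i\in J$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:ext}$]
Let the family be defined on a lower set $\Omega\supset\Omega_0$, and let $\beta$ be a
minimal element of the complement. We construct $U_\beta$ satisfying \eqref{stable}. If
$\beta\not\leqslant v$ then $V(\beta)=0$ and there is nothing to do. Otherwise choose
$i$ as in Lemma~\ref{lem:direction}.

\smallskip

\emph{Case 1: $i$ is real.} Write $e=e_i^B$, $f=f_i^B$ and $n=D+3=K-2$. Define
$$U_\beta=e\,U_{\beta-\delta_i}.$$
Since $fe-ef$ is a scalar on $V(\beta-\delta_i)$, we have
$fU_\beta\subset U_{\beta-\delta_i}$.

Let $X$ be one of the operators $\bar c_j$, $f_j^s$, $e_j^s$ in \eqref{stable}. We must
prove that $XU_\gamma\subset U_{\gamma'}$, where $(\gamma,\gamma')$ is $(\beta,\beta)$,
$(\beta,\beta-\delta_j)$ or $(\beta-\delta_j,\beta)$ respectively. In each case
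$\gamma_i\geqslant n+1$ and $\nu_i(\gamma)\geqslant n$. The operator $e^nf^n$ preserves
$U_\gamma$, and it is invertible on $V(\gamma)$ by Lemma~\ref{lem:rank1}(a). Hence
$$U_\gamma=e^n\,U_{\gamma-n\delta_i}.$$
By Lemma~\ref{lem:rank1}(b) we have $(\ad e)^n(X)=0$, that is
$$Xe^n=-\sum_{m=1}^n(-1)^m\binom nm e^mXe^{n-m}.$$
Apply the $m$th term to $U_{\gamma-n\delta_i}$. There $X$ acts from the index
$\gamma-m\delta_i$ to the index $\gamma'-m\delta_i$, and both belong to $\Omega$. So the
result lies in $e^mU_{\gamma'-m\delta_i}\subset U_{\gamma'}$. This proves
\eqref{stable}.

\smallskip

\emph{Case 2: $i$ carries a loop.} Choose two sites $p\neq q$ of type $i$ in $B$. By
Lemma~\ref{lem:rank1}(c), for each $\gamma\in\Omega$ with $\gamma_i\geqslant1$ we have
$U_\gamma=e_i^pU_{\gamma-\delta_i}=e_i^qU_{\gamma-\delta_i}$. Define
$$U_\beta=e_i^pe_i^q\,U_{\beta-2\delta_i}=e_i^pU_{\beta-\delta_i}
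=e_i^qU_{\beta-\delta_i}.$$
Let $X$ be $f_j^s$ or $e_j^s$, and let $(\gamma,\gamma')$ be as above. Choose
$r\in\{p,q\}$ different from $s$. Then $X$ commutes with $e_i^r$, so
$$XU_\gamma=e_i^rXU_{\gamma-\delta_i}\subset e_i^rU_{\gamma'-\delta_i}=U_{\gamma'}.$$
The operator $e^p_{i,1}=-[\bar c_i,e_i^p]$ takes $U_{\beta-2\delta_i}$ into
$U_{\beta-\delta_i}$ and commutes with $e_i^q$. Hence it takes $U_{\beta-\delta_i}$ into
$U_\beta$. Since $\bar c_je_i^p=e_i^p\bar c_j-\delta_{i,j}e^p_{i,1}$, we get
$\bar c_jU_\beta\subset U_\beta$.

\smallskip

By induction the family extends to $\bbN I$. It is then preserved by the operators
$e^s_{j,n}$ and $f^s_{j,n}$, which are iterated commutators with $\bar c_j$. If
$U_0\neq0$, then \eqref{cocyclic} implies that $U_v$ is the vacuum line. Hence
$U_0=V(0)$ by Proposition~\ref{prop:recall}(c).
\end{proof}

\subsection{Irreducibility}
From now on $(v,w)$ is deep, $w_S=w$ and $H=F_{S,v}$. We abbreviate $\mu_i=\mu_i(v,w)$.
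A \emph{buffer} is a subset $A\subset S$ with exactly $K$ sites of each type. Setting
$B=S\setminus A$, we have
$$H=\bigoplus_\gamma H_A[\gamma],\qquad H_A[\gamma]=F_{A,\gamma}\otimes F_{B,v-\gamma}.$$
Let $U\subset H$ be an $\calA$-submodule. It is the sum of its intersections with the
sectors.

\begin{lemma}\label{lem:vacuum}
For each buffer $A$, the space $U\cap H_A[0]$ is $0$ or $H_A[0]$.
\end{lemma}

\begin{proof}
Order the sites of each type in $A$. For $\beta\in\Omega_0$, let $H_\beta\subset H$ be
the subspace where, for each $i$, the first $\beta_i$ sites of type $i$ in $A$ are singly
occupied and the other ones are empty. The factors indexed by $A$ are lines, so
$H_\beta\simeq F_{B,v-\beta}$. Set $U_\beta=U\cap H_\beta$.

Let $s\in B$, and let $u$ be the $\beta_j$th site of type $j$ in $A$. The maps
$T_j^{su}:H_\beta\to H_{\beta-\delta_j}$ and $T_j^{us}:H_{\beta-\delta_j}\to H_\beta$ are
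nonzero multiples of $f_j^s$ and $e_j^s$, because $e_jf_j$ acts by $1$ on
$F_{0,\delta_j}$. On $H_\beta$ the operator $\bar c_j$ differs by a scalar from
$\sum_{s\in B}c_j^s$. Thus $(U_\beta)$ is a stable family on $\Omega_0$. The set $B$ has
at least $N-K\geqslant K$ sites of each type. For $i$ real we have
$\mu_i(v,w_B)\geqslant N-K\geqslant(D+1)K$. So Proposition~\ref{prop:ext} applies.
\end{proof}

Set $M=\lfloor w_{\min}/K\rfloor$. Note that $M\geqslant w_{\min}/2K$.

\begin{lemma}\label{lem:fill}
Assume that $U\supset H_A[0]$. Under $\mathrm{(D1)}$ we have $U\supset H_A[\gamma]$
whenever $|\gamma|\leqslant|v|/M$. Under $\mathrm{(D2)}$ we have $U=H$.
\end{lemma}

\begin{proof}
We argue by induction on $|\gamma|$. Let $0\neq\gamma\leqslant v$. Say that a vertex $i$
is \emph{free} if it carries a loop or if $\mu_i(v-\gamma,w_B)\geqslant1$. We claim that
for $i$ free, $u\in A$ and $n\in\bbN$ we have
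\begin{equation}\label{fill}
f^u_{i,n}F_{A,\gamma-\delta_i}\otimes F_{B,v-\gamma}\subset U.
\end{equation}
Indeed, let $e=e_i^B$ if $i$ is real. Otherwise let $e=e_i^p$ for a site $p\in B$ of type
$i$. By Lemma~\ref{lem:rank1} the map $e:F_{B,v-\gamma+\delta_i}\to F_{B,v-\gamma}$ is
onto. The algebra $\calA$ contains
$$(\ad\bar c_i)^n(f_i^ue)=f^u_{i,n}\,e+\sum_{k<n}\binom nk f^u_{i,k}\,
(\ad\bar c_i)^{n-k}(e).$$
Apply this operator to $H_A[\gamma-\delta_i]$, which lies in $U$. We get \eqref{fill} by
induction on $n$. If all vertices are free, then \eqref{fill} and
Proposition~\ref{prop:recall}(c) imply that $H_A[\gamma]\subset U$.

Assume (D1) and $|\gamma|\leqslant|v|/M$. For $i$ real we have
$$\mu_i(v-\gamma,w_B)=\mu_i-K+(\delta_i,\gamma)
\geqslant\mu_i-K-2KD|v|/w_{\min}\geqslant N-K>0.$$
So all vertices are free.

Assume (D2). Set $\lambda_i=\mu_i(\gamma,w_A)$, so that
$\mu_i(v-\gamma,w_B)=\mu_i-\lambda_i$. If $\lambda_i<0$ for some $i$, then $i$ is real
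and free. Further $F_{A,\gamma}=f_i^AF_{A,\gamma-\delta_i}$ by
Lemma~\ref{lem:rank1}(a), so \eqref{fill} gives $H_A[\gamma]\subset U$. Otherwise all
$\lambda_i$ are nonnegative. Since $\theta$ has full support and
$(\theta,\gamma)\geqslant0$, we have
$$\lambda_i\leqslant\sum_j\theta_j\lambda_j\leqslant K|\theta|<N|\theta|.$$
So all vertices are free again.
\end{proof}

\begin{theorem}\label{thm:irr}
If $(v,w)$ is deep, then $F_{S,v}$ is a simple $\calA$-module.
\end{theorem}

\begin{proof}
Choose disjoint buffers $A_1,\dots,A_M$. By Lemma~\ref{lem:rank1}(d), applied to
$S\setminus(A_1\cup A_m)$, we have $H_{A_1}[0]\cap H_{A_m}[0]\neq0$ for each $m$.

Assume first that $U$ meets $H_{A_1}[0]$ nontrivially. By Lemma~\ref{lem:vacuum} it
contains $H_{A_1}[0]$. Hence it meets, and so contains, each $H_{A_m}[0]$. Every sector
lies in $H_{A_m}[\gamma]$ for some $m$ and some $\gamma$ with $|\gamma|\leqslant|v|/M$.
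Thus $U=H$ by Lemma~\ref{lem:fill}.

Assume now that $U\cap H_{A_1}[0]=0$. Equip $H$ with the tensor product of the forms in
Proposition~\ref{prop:recall}(d). The algebra $\calA$ contains the projectors onto the
sectors, so it is stable under taking adjoints. Hence $U^\perp$ is a submodule. It
contains $H_{A_1}[0]$, because distinct sectors are orthogonal. By the first case
$U^\perp=H$, so $U=0$.
\end{proof}

Theorem~\ref{thm:irr} and Proposition~\ref{prop:red}(a) yield
Theorem~\ref{thm:main}(a).

\subsection{The Galois group}
By Theorem~\ref{thm:irr} the Lie algebra $\frakm$ acts irreducibly on $H$. Hence
$\frakm=\bbC\oplus\fraks$ with $\fraks$ semisimple. Let $S_v$ be the set of sites whose
type lies in $\supp v$. The other sites are empty in each sector of $H$. Set
$n^s=\sum_in_i^s$.

\begin{theorem}\label{thm:gl}
Let $(v,w)$ be deep. We have $\frakm=\gl(H)$ in each of the following cases.
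\begin{enumerate}
\item $v$ is a root.
\item $v$ has connected support and $w_i>2v_i$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of $\mathrm{(a)}$]
Let $\phi$ be the vacuum vector of a site $s\in S_v$. By
Proposition~\ref{prop:recall}(a) we have
$x^+_{v,k}x^-_{v,l}\phi=\delta_{k,l}\,v_{i(s)}\,\phi$. Hence the sector with $v^s=v$ is
nonzero, and the operator $R_v^{st}$ in \eqref{Rst} is nonzero on $H$ for all $s\neq t$
in $S_v$. So the convex hull of the joint spectrum of the $n^s$ is a simplex with
$|S_v|\geqslant5$ vertices. Since it has no center of symmetry, the $\fraks$-module $H$
is not self-dual.

For $b\in\bbR^{S_v}$ set $\xi=\sum_sb_sn^s$. The \emph{spread} of $\xi$ is the difference
between its largest and its smallest eigenvalue on $H$. It is equal to
$|v|(\max b-\min b)$. Using $R_v^{st}$, we see that
\begin{equation}\label{spread}
\text{the spread of $\xi$ is an eigenvalue of $\ad\xi$ on $\frakm$.}
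\end{equation}

We first prove that $\fraks$ is simple. Write $\fraks=\bigoplus_k\fraks_k$ and
$H=\bigotimes_kH_k$ with $\fraks_k$ simple. The spread of $\xi$ is the sum of the spreads
of its components $\xi_k$ on the $H_k$'s. An eigenvalue of $\ad\xi$ on $\fraks_k$ is at
most the spread of $\xi_k$. By \eqref{spread}, at most one $\xi_k$ is nonzero. A vector
space is not a finite union of proper subspaces, so we may assume that
$\xi\in\bbC\oplus\fraks_1$ for all $b$. Each $T_i^{st}$ is an eigenvector of $\ad n^s$
with eigenvalue $1$, or is zero. Thus it lies in $\fraks_1$. The operators $n_i^s$ and
$\bar c_i$ commute. So their components in $\bigoplus_{k\neq1}\fraks_k$ have a common
eigenline $\ell$ in $\bigotimes_{k\neq1}H_k$. Then $H_1\otimes\ell$ is an
$\calA$-submodule, and Theorem~\ref{thm:irr} implies that $H=H_1$.

Take $b$ generic, so that $\xi$ has at least five distinct eigenvalues. Choose a Cartan
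subalgebra and a chamber of $\fraks$ for which the traceless part $\xi'$ of $\xi$ is
dominant. Let $\lambda$ and $\lambda^*$ be the highest weights of $H$ and $H^*$, and let
$\vartheta$ be the highest root of $\fraks$. The weight $\lambda+\lambda^*-\vartheta$ is a
nonnegative combination of simple roots, because $\fraks\subset H\otimes H^*$. The spread
of $\xi$ is $(\lambda+\lambda^*)(\xi')$. By \eqref{spread}, all simple roots in the
support of $\lambda+\lambda^*-\vartheta$ vanish on $\xi'$. In particular this support is
not full.

If $\lambda$ were a sum of two nonzero dominant weights, we would have
$\lambda+\lambda^*-\vartheta\geqslant\vartheta$, which has full support. So $\lambda$ is
a fundamental weight with $\lambda\neq\lambda^*$. Assume that $H$ is neither the standard
representation of $\sl(H)$ nor its dual. In Bourbaki's numbering, the following cases
remain.
\begin{itemize}[leftmargin=5mm,itemsep=1mm]
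\item[-] Type $A_r$ and $\lambda=\omega_k$ with $1<k<r$. The support is
$\{\alpha_2,\dots,\alpha_{r-1}\}$. Hence $\xi'$ has the form
$\operatorname{diag}(x,y,\dots,y,z)$, and has at most four eigenvalues on $H$.
\item[-] Type $D_r$ with $r\geqslant5$ odd and $H$ half-spin. We have
$\lambda+\lambda^*-\vartheta=\epsilon_3+\dots+\epsilon_{r-1}$, with support
$\{\alpha_3,\dots,\alpha_r\}$. Hence $\xi'=(x,y,0,\dots,0)$, with eigenvalues
$(\pm x\pm y)/2$ on $H$.
\item[-] Type $E_6$. For $\omega_3$ and $\omega_5$ the support is full. For $\omega_1$
and $\omega_6$ it omits only $\alpha_2$, and $\xi'$ has at most three eigenvalues on $H$.
\end{itemize}
Each case contradicts the choice of $b$. Therefore $\fraks=\sl(H)$.
\end{proof}

\begin{proof}[Proof of $\mathrm{(b)}$]
If $\supp v$ is a single vertex with a loop, then $v$ is a root and (a) applies.
Otherwise we can write $v=\delta_{i_1}+\dots+\delta_{i_n}$ so that, for each $k>1$, we
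have $(\delta_{i_k},\delta_{i_m})\neq0$ for some $m<k$. Choose distinct sites
$t_1,\dots,t_n,s_1,\dots,s_n$ such that $t_k$ and $s_k$ have type $i_k$. Choose also one
extra site of each type. Let $\sigma_k\in F_S$ span the sector in which $t_1,\dots,t_k$
are singly occupied and all other sites are empty.

We construct homogeneous elements $Z_k$ of the Lie algebra generated by the $T_i^{st}$ in
$\End(F_S)$ with the following properties.
\begin{itemize}[leftmargin=5mm,itemsep=1mm]
\item[-] $Z_k$ acts only on $t_1,\dots,t_k,s_1,\dots,s_k$ and the extra sites.
\item[-] $Z_k\sigma_k$ is nonzero. In its sector the sites $t_l$ are empty, and all
nonempty sites are singly occupied.
\end{itemize}
Set $Z_1=T_{i_1}^{s_1t_1}$. Given $Z_k$, write $j=i_{k+1}$, $t=t_{k+1}$ and $s=s_{k+1}$.
Choose $i\in\{i_1,\dots,i_k\}$ with $(\delta_i,\delta_j)\neq0$. Among $s_1,\dots,s_k$ and
the extra sites, there are two sites $q$ and $p$ of type $i$ which are respectively
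occupied and empty in $Z_k\sigma_k$. We have $[T_i^{pt},T_i^{tq}]=h_i^t\,T_i^{pq}$. Hence
$$Z_{k+1}:=\big[T_j^{st},\big[[T_i^{pt},T_i^{tq}],Z_k\big]\big]
=-(\delta_i,\delta_j)\,T_j^{st}\,[T_i^{pq},Z_k].$$
The site $q$ is empty in $\sigma_{k+1}$, so $T_i^{pq}\sigma_{k+1}=0$. Thus
$Z_{k+1}\sigma_{k+1}$ is a nonzero multiple of $T_j^{st}T_i^{pq}Z_k\sigma_{k+1}$, which is
nonzero and lies in a sector of the required form.

The restriction of $Z_n$ to $H$ belongs to $\frakm$. It decreases $v^{t_k}$ by
$\delta_{i_k}$ for each $k$. So it kills every sector of $H$ except the line
$\bbC\sigma_n$, and it is nilpotent of rank one. An irreducible semisimple Lie algebra
containing a nilpotent endomorphism of rank one is $\sl(H)$ or $\mathfrak{sp}(H)$, see
\cite[thm~1.5]{Ka}.

It remains to check that $H$ is not self-dual. Set $i=i_1$. In each sector at most $v_i$
of the $w_i$ sites of type $i$ are nonempty. By symmetry among these sites, the kernel of
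$n^{t_1}$ has dimension at least $(1-v_i/w_i)\dim H>\frac12\dim H$. Further
$n^{t_1}\neq0$. So the lowest and the highest eigenspaces of $n^{t_1}$ have different
dimensions, which is impossible in a self-dual module.
\end{proof}

Theorem~\ref{thm:gl} and Proposition~\ref{prop:red}(b) yield Theorem~\ref{thm:main}(b).

\begin{thebibliography}{MO19}
\bibitem[BD]{BD} T.~M.~Botta, B.~Davison, \emph{Okounkov's conjecture via BPS Lie
algebras}, arXiv:2312.14008.
\bibitem[K83]{K83} V.~Kac, \emph{Root systems, representations of quivers and invariant
theory}, Lecture Notes in Math. 996 (1983), 74--108.
\bibitem[Ka]{Ka} N.~Katz, \emph{Exponential sums and differential equations}, Ann. of
Math. Studies 124 (1990).
\bibitem[Ma]{Ma} I.~Marin, \emph{L'alg\`ebre de Lie des transpositions}, J. Algebra 310
(2007).
\bibitem[MO19]{MO19} D.~Maulik, A.~Okounkov, \emph{Quantum groups and quantum
cohomology}, Ast\'erisque 408 (2019).
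\bibitem[MTL]{MTL} J.~Millson, V.~Toledano Laredo, \emph{Casimir operators and monodromy
representations of generalised braid groups}, Transform. Groups 10 (2005).
\bibitem[N98]{N98} H.~Nakajima, \emph{Quiver varieties and Kac-Moody algebras}, Duke
Math. J. 91 (1998).
\bibitem[Ne]{Ne} A.~Negu\c{t}, \emph{Generators of the preprojective CoHA of a quiver},
preprint (2023).
\bibitem[OP]{OP} A.~Okounkov, R.~Pandharipande, \emph{The quantum differential equation
of the Hilbert scheme of points in the plane}, Transform. Groups 15 (2010).
\bibitem[SV18]{SV18} O.~Schiffmann, E.~Vasserot, \emph{On cohomological Hall algebras of
quivers: generators}, J. Reine Angew. Math. 760 (2020).
\bibitem[SV23]{SV23} O.~Schiffmann, E.~Vasserot, \emph{Cohomological Hall algebras of
quivers and Yangians}, arXiv:2312.15803.
\bibitem[TL]{TL} V.~Toledano Laredo, \emph{The trigonometric Casimir connection of a
simple Lie algebra}, J. Algebra 329 (2011).
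\end{thebibliography}

\end{document}
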